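# Lifetime of Positons of Arbitrary Order in a Modified Noguchi Electrical Transmission Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second- and third-order positons have been proposed as signals for the modified Noguchi line, on the basis of a formal reduction to the nonlinear Schrödinger (NLS) equation. We prove that the discrete circuit equations transmit positons of every order $N\ge2$, and we determine for how long. Let $\epsilon$ be the pulse amplitude, and let the launched envelope have an error $\delta\gtrsim\epsilon$ (with an extra logarithm for $N=2$). The transmission error is then at most of order $\delta(1+\epsilon^2t)^N$, and some inputs attain this rate. The worst-case lifetime is therefore of exact order $\epsilon^{-2}\delta^{-1/N}$, which exceeds the NLS time scale by an algebraic factor. A small predistortion of the input extends the lifetime to order $\epsilon^{-5/2}$ for every $N$. During its lifetime the pulse splits into $N$ equal solitons with logarithmically growing separations.

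## I. Introduction

Positons were introduced by Matveev through confluent Darboux transformations [1,2]. For the focusing NLS equation the same construction gives the smooth positons, also called multiple-pole solitons. Their Lax operator has one eigenvalue of multiplicity $N$ in the upper half-plane. Their large-time behaviour was found by Olmedilla [3] and Schiebold [4].

The modified Noguchi line is a standard setting for envelope waves in circuits [5]. Sinthuja, Senthilvelan and Murali [6] inserted the positons of orders two and three into a multiple-scale ansatz for this line. From plots of the ansatz they concluded that the pulses travel with unchanged shape. A Kundu–Eckhaus reduction is treated similarly in [7]. Since an ansatz is not a solution, this leaves open whether the circuit carries a positon, and for how long.

For oscillator chains, the NLS approximation has been justified on times of order $\epsilon^{-2}$ [8]. Gronwall estimates extend related lattice approximations by logarithmic factors [9,10]. Algebraically longer times are known for single solitons of the discrete NLS equation [11]. They are also known on a periodic lattice, for defocusing or small focusing data [12]. For the exact NLS equation, Koch and Tataru [13] proved uniform stability of the set of all $N$-solitons, including multiple eigenvalues. That result allows the solution to move from a positon to other members of the set, and it does not cover nonintegrable perturbations.

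A positon is delicate because an error $\delta$ can split its eigenvalue by $\delta^{1/N}$. This suggests a lifetime $\delta^{-1/N}$ in the slow time $\epsilon^2t$. In this work we prove that law for the full circuit equations, with matching upper and lower bounds, and we show how predistortion overcomes it.

The proof uses normal forms [14], modified energies [15], soliton removal [13] and a topological choice of initial data in the spirit of [16]. It also uses coordinates related to Moser's solution of the Toda chain [17], a model known to describe soliton trains [18].

Section II reduces the circuit to a forced NLS equation on long times. Section III constructs the positons and estimates their sensitivity. Section IV states and proves the transmission theorem, and Section V concludes.

## II. Model and circuit equation

Each cell has a series branch ($L_1$ in parallel with $C_S$) and a shunt branch ($L_2$ in parallel with the capacitance $C_0(1-2\alpha V_n+3\beta V_n^2)$). On an infinite line the voltages satisfy [5,6]

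$$\frac{d^2}{dt^2}\left(MV-\alpha V^2+\beta V^3\right)+KV=0,\qquad M=1+\gamma\Delta,\quad K=\omega_0^2+u_0^2\Delta. \tag{1}$$

Here $(\Delta V)_n=2V_n-V_{n-1}-V_{n+1}$, $\gamma=C_S/C_0$, $u_0^2=1/(L_1C_0)$ and $\omega_0^2=1/(L_2C_0)$. We identify operators with their symbols, so the dispersion relation is $\omega(\xi)=\sqrt{K(\xi)/M(\xi)}$.

Fix a carrier wavenumber $k\in(0,\pi)$ and put $\omega_k=\omega(k)$, $v_g=\omega'(k)$, and

$$P=\frac{\omega''(k)}2,\qquad \sigma=\frac{4\alpha\omega_k^2}{4\omega_k^2M(2k)-K(2k)},\qquad Q=\frac{\omega_k(3\beta-2\alpha\sigma)}{2M(k)} .$$

We assume:

- **(H1)** $\max\omega<2\min\omega$.
- **(H2)** $P\neq0$, and $\omega(k+\xi)+\omega(k-\xi)\ne2\omega_k$ for $0<|\xi|\le\pi$.
- **(H3)** $PQ>0$.

These conditions hold for the element values of [6] and every $k\in(\pi/2,\pi)$. There $\gamma=0.65$, $u_0^2/\omega_0^2=47/22$ and $\beta<0$, so $\max\omega^2/\min\omega^2<2.7$. Since $u_0^2>\gamma\omega_0^2$, $\omega$ is an increasing concave function of $s=2-2\cos\xi$. Hence

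$$\omega(k+\xi)+\omega(k-\xi)-2\omega_k\le4\,\frac{d\omega}{ds}\Big|_{k}\cos k\,(1-\cos\xi).$$

This gives (H2) and $P<0$. Finally, $\alpha\sigma\ge0$ gives $Q<0$.

Set $\rho=\sqrt{2P/Q}$, $\theta=kn-\omega_kt$, $X=\epsilon(n-v_gt)$ and $T=P\epsilon^2t$. To a solution of

$$i\Psi_T+\Psi_{XX}+2|\Psi|^2\Psi=0 \tag{2}$$

we associate the wave packet

$$\mathcal V[\Psi]_n(t)=\epsilon\rho\,\Psi e^{i\theta}+\epsilon^2\sigma\rho^2\Psi^2e^{2i\theta}+\text{c.c.} \tag{3}$$

Unlike the ansatz of [6], (3) has no DC term. At order $\epsilon^2$ the DC component of (1) is $\omega_0^2V_{\rm DC}=0$. The DC contribution to $Q$ and the linear potential in [6] are therefore absent when $\omega_0>0$.

We say that the line is *launched with envelope $f$* if $V(0)$ and $\dot V(0)$ agree, up to $O(\epsilon^2)$ in $\ell^2$, with $\mathcal V[\Psi]$ and $\partial_t\mathcal V[\Psi]$ at $t=0$, where $\Psi(\cdot,0)=f$.

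Throughout, $\|\cdot\|$ is the $L^2$ norm. The letters $c$ and $C$ denote small and large positive constants. These, and the constants implicit in $\lesssim$, are independent of $\epsilon$, $\delta$ and time.

**Proposition.** *Launch the line with an envelope $f$ in a bounded subset of $H^3$. For small $\epsilon$ the solution exists for $|T|\le c\epsilon^{-1/2}$. On this interval there is a function $u(X,T)$, depending continuously on the initial data, such that*

$$\|u\|_{H^3}\lesssim1,\qquad \|u(\cdot,0)-f\|\lesssim\epsilon,\qquad \big\|iu_T+u_{XX}+2|u|^2u\big\|\lesssim\epsilon. \tag{4}$$

*Moreover, $V-(\epsilon\rho\,ue^{i\theta}+{\rm c.c.})$ is $O(\epsilon^{3/2})$ in $\ell^2$ and $O(\epsilon^2)$ in $\ell^\infty$.*

*Proof.* **Step 1: normal form.** Put $q=MV-\alpha V^2+\beta V^3$ and $Z=\frac12(q+i\omega^{-1}\dot q)$. Then

$$i\dot Z=\omega Z+\tfrac12\omega(\alpha V^2-\beta V^3),$$

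where $V$ is a function of $q=Z+\bar Z$. Near zero in $\ell^2$, this function is a convergent series of translation-invariant multilinear operators with real smooth symbols. By Young's inequality, the term of degree $j$ has norm at most $C^j\|\hat Z\|_{L^1}^{j-1}\|Z\|_{\ell^2}$. Such bounds survive composition and inversion of near-identity maps.

A substitution $Z=W+O(W^2)$ removes any term whose divisor $\omega(\xi)\pm\omega(\xi_1)\pm\dots\pm\omega(\xi_j)$ stays away from zero. By (H1) we can remove:

- all quadratic terms;
- all cubic terms except those of type $WW\bar W$;
- the part of the quartic terms in which all four wavenumbers of $W$ are near $k$, since the divisors there are close to $\omega(jk)-j\omega_k$ with $j=0,\pm2,\pm4$.

For $W=M(k)\psi e^{i\theta}$ with constant $\psi$, the quadratic correction to $V$ is the forced response of (1), namely $\sigma\psi^2e^{2i\theta}+{\rm c.c.}$ The remaining cubic term is therefore $\frac12\omega_k(2\alpha\sigma-3\beta)|\psi|^2\psi=-M(k)Q|\psi|^2\psi$.

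Write $W_n=\epsilon\rho M(k)e^{i\theta}\int w(\kappa,T)e^{i\kappa\epsilon n}d\kappa$, with $\kappa$ on the circle $|\kappa|\le\pi/\epsilon$. Then

$$iw_T=d(\kappa)w-2\mathcal C+R,\qquad d(\kappa)=\frac{\omega(k+\epsilon\kappa)-\omega_k}{P\epsilon^2},\qquad \mathcal C=\int_{\kappa_1+\kappa_2-\kappa_3=\kappa}\Upsilon\,w_1w_2\bar w_3. \tag{5}$$

Here $w_j=w(\kappa_j)$, and $R$ collects the higher-order terms. The symbol $\Upsilon(\epsilon\kappa_1,\epsilon\kappa_2,\epsilon\kappa_3)$ is real, smooth, symmetric in its first two arguments, and equal to $1$ at the origin.

Let $\Lambda=\epsilon^{-1/2}$ and $\|w\|_*=\|\min(1+|\kappa|,\Lambda)^3w\|$. We work on an interval where $\|w\|_*\le C_1$. In the rest of this step and in Steps 2 and 3, constants may depend on $C_1$.

Call $\kappa$ *low* if $|\kappa|\le c_1\Lambda$, with $c_1\le1/10$ small and fixed, and *high* otherwise. The high part of $w$ is $O(\Lambda^{-3})$ in $L^2$ and $O(\epsilon)$ in $L^1$. The function $(1+|\kappa|)w$ is bounded in $L^1(|\kappa|\le4\Lambda)$.

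Terms of degree at least five contribute $O(\epsilon^2)$ to $R$. Each surviving quartic term has a prefactor $\epsilon$ and a high factor. Hence $\|R\|\lesssim\epsilon^2$ and $\|\mathcal C\|_*+\|R\|_*\lesssim1$.

**Step 2: the envelope.** Take a smooth even cutoff $\chi(\kappa)$ at scale $\Lambda$, equal to $1$ for $|\kappa|\le2\Lambda$ and to $0$ for $|\kappa|\ge3\Lambda$. Define

$$u(X,T)=\int\chi\,w\,e^{i\kappa(X+\epsilon v_gt)}d\kappa.$$

Then $iu_T+u_{XX}+2|u|^2u=F_1+F_2$. The term $F_1$ is $u$ acted on by the real multiplier $d(\kappa)-d'(0)\kappa-\kappa^2=O(\epsilon|\kappa|^3)$. Thus $\|F_1\|\lesssim\epsilon$ and $\|F_1\|_{H^1}\lesssim\epsilon^{1/2}$.

The term $F_2$ has frequencies $|\kappa|\le9\Lambda$. It consists of $\chi R$ and a cubic term with symbol $2(\chi_1\chi_2\chi_3-\chi(\kappa)\Upsilon)$. The part with at least two high factors is $O(\epsilon\Lambda^{-3})$ in $L^2$. For the rest, let $\kappa'$ be the largest of the three frequencies in modulus and $\kappa''$ the second largest. The symbol vanishes unless $|\kappa'|\le4\Lambda$, and it is bounded by

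$$C\left(\epsilon|\kappa'|+\Lambda^{-1}|\kappa''|\,\mathbf 1_{|\kappa'|\ge\Lambda}\right).$$

Young's inequality gives $\|F_2\|\lesssim\epsilon$ and $\|F_2\|_{H^3}\lesssim\epsilon^{1/2}$.

Equation (2) conserves $\|u\|^2$ and a functional $I(u)=\|u_{XXX}\|^2+\cdots$ [19]. The omitted terms are integrals of monomials of degree $2j$ with $8-2j$ derivatives, for $j=2,3,4$. By the Gagliardo–Nirenberg inequality they are bounded by $C(\|u\|)(1+\|u_{XXX}\|^{5/3})$. So $\|u\|$ and $I(u)$ control $\|u\|_{H^3}$.

The term $F_1$ does not change $\|u_{XXX}\|^2$, because its multiplier is real. After integration by parts, it changes the other terms of $I$ at a rate $O(\|F_1\|_{H^1})$. Consequently

$$\Big|\frac{d}{dT}\|u\|^2\Big|+\Big|\frac{dI}{dT}\Big|\lesssim\epsilon^{1/2}. \tag{6}$$

**Step 3: the tail.** Let $Y=\int\vartheta|w|^2d\kappa$. Here $\vartheta\ge0$ is a smooth cutoff at scale $\Lambda$, equal to $0$ for $|\kappa|\le\Lambda$ and to $1$ for $|\kappa|\ge2\Lambda$. By (5),

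$$Y_T=-4\,{\rm Im}\int\vartheta(\kappa)\Upsilon\,w_1w_2\bar w_3\bar w(\kappa)+O(\Lambda^{-7}).$$

At least one $\kappa_j$ is high. If two are high, the contribution is $O(\Lambda^{-8})$.

Suppose that $\kappa_2$ and $\kappa_3$ are low. The exchange $(\kappa_1,\kappa_2)\leftrightarrow(\kappa,\kappa_3)$ conjugates the product of the $w$'s. Since the symbol is real, we may antisymmetrize it, which makes it $O((|\kappa_2|+|\kappa_3|)/\Lambda)$. This contribution is $O(\Lambda^{-7})$. The same holds when $\kappa_1$ and $\kappa_3$ are low.

It remains to treat low $\kappa_1$ and $\kappa_2$. Since $d''$ is bounded,

$$\Omega:=d(\kappa_1)+d(\kappa_2)-d(\kappa_3)-d(\kappa)=-d(\kappa)-d(-\kappa)+O(c_1\kappa^2).$$

By (H2), $|\Omega|\gtrsim\kappa^2\ge\Lambda^2$ if $c_1$ is small. Define $J={\rm Re}\int\vartheta\,\Upsilon\,\Omega^{-1}w_1w_2\bar w_3\bar w$, integrated over this region. This quadrilinear form is bounded by $C\Lambda^{-8}$ times the product of the $*$-norms of its arguments. By (5), the linear part of $4J_T$ cancels the remaining term of $Y_T$, and the other parts are $O(\Lambda^{-8})$. Thus

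$$\Lambda^6|J|\lesssim\epsilon,\qquad \Lambda^6|(Y+4J)_T|\lesssim\epsilon^{1/2}. \tag{7}$$

**Step 4: closing the estimate.** Let $W^0=M(\epsilon\rho f(\epsilon n)e^{ikn})$. Expand the linear symbols to first order at $k$, and freeze the quadratic symbols there. This shows that $W^0$ produces the initial data of (3) up to $O(\epsilon^{5/2})$ in $\ell^2$.

The map $W\mapsto(V,\dot V)$ is a local diffeomorphism, so $W(0)=W^0+O(\epsilon^2)$ in $\ell^2$. By Poisson summation, $\|w(0)\|_*\lesssim1$ and $\|u(\cdot,0)-f\|\lesssim\epsilon$, with constants independent of $C_1$.

Now $\|w\|_*^2\lesssim\|u\|_{H^3}^2+\Lambda^6Y$. Choose $C_1$ large and then $c$ small. Equations (6) and (7) improve the assumed bound to $\|w\|_*\le C_1/2$ for $|T|\le c\epsilon^{-1/2}$. By continuity the bound holds, and the solution exists, on this whole interval.

The formula for $V$ follows from $V=M^{-1}(W+\bar W)+O(W^2)$ and the $L^2$ and $L^1$ bounds on $w$. ∎

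## III. Darboux transformation for the NLS equation

The spectral problem for (2) is

$$\Phi_X=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}\Phi. \tag{8}$$

Write $e^*(\lambda)=\overline{e(\bar\lambda)}$. By *data* we mean a pair $(p,b)$. Here $p$ is a monic polynomial of degree $N$ with roots $\lambda_j$ in the upper half-plane. The function $b$ is analytic and nonzero at these roots, and is considered modulo $p$.

Put $B=be^{2i\lambda X}$, and call an analytic row $(r_1,r_2)$ *admissible* if $r_1\equiv Br_2 \pmod p$. The $N$-fold Darboux matrix of the zero solution is the polynomial matrix

$$D=\begin{pmatrix}e_1&e_2\\-e_2^*&e_1^*\end{pmatrix}=\lambda^NI+\lambda^{N-1}D_1+\cdots \tag{9}$$

with admissible rows. It generates the $N$-soliton $S_{p,b}(X)=2i(D_1)_{12}$.

We use the following standard facts [2,13,19], which include the case of multiple roots. The function $S_{p,b}$ depends smoothly on $(p,b)$ in every $H^s$. Its discrete scattering data are $(p,b)$, its transmission coefficient is $p^*/p$, and $\|S_{p,b}\|^2=4\sum{\rm Im}\,\lambda_j$. Replacing $b$ by $be^{4i\lambda^2T}$ gives a solution of (2).

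The *positon of order $N$* is the solution $S(X,T)$ with

$$p=(\lambda-\lambda_1)^N,\qquad b=-e^{4i\lambda^2T}.$$

For $N=2,3$ these are the positons used in [6]. At the origin, $D=(\lambda-\lambda_1)^N\Pi+(\lambda-\bar\lambda_1)^N(I-\Pi)$, with $\Pi$ the orthogonal projector onto $(1,1)^{\mathsf T}$. Hence $S(0,0)=2N\,{\rm Im}\,\lambda_1$.

Scaling and Galilean invariance reduce any $\lambda_1$ to $i/2$, and they change only the constants in (4). In this section we take $\lambda_1=i/2$. We put $\mu=\lambda-i/2$ and let $\Gamma$ be the circle $|\mu|=1/8$.

For a potential $u$, define the Jost matrix $g(X,\lambda)$ by three requirements. The matrix $ge^{-i\lambda X\sigma_3}$ solves (8), where $\sigma_3={\rm diag}(1,-1)$. The first column of $g$ tends to $(1,0)^{\mathsf T}$ at $-\infty$, and the second tends to $(0,1)^{\mathsf T}$ at $+\infty$. Thus

$$g_{11}=1+\int_{-\infty}^Xu\,g_{21}\,dY,\qquad g_{21}=-\int_{-\infty}^Xe^{2i\lambda(X-Y)}\bar u\,g_{11}\,dY,$$

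and similarly for the second column.

Divide the line into boundedly many intervals on which $u$ has small $L^2$ norm. On each interval these equations define a contraction. Therefore $g$ is analytic for $|\mu|\le1/4$, and on bounded subsets of $L^2$,

$$\sup_X|g-\tilde g|+\|g_{\rm off}-\tilde g_{\rm off}\|\lesssim\|u-\tilde u\|. \tag{10}$$

Here "off" denotes the off-diagonal part, and $g=I$ when $u=0$.

The determinant $a(\lambda)=\det g$ is independent of $X$. Let $\mathcal U$ be the set of $u\in H^1$ with $\|u\|\le C$ for which $a$ is sufficiently close to $(\mu/(\mu+i))^N$ on $\Gamma$. Then $a$ has exactly $N$ zeros inside $\Gamma$, all in $|\mu|<1/16$. Their monic polynomial $p$ is a Lipschitz function of $u\in L^2$, by (10) and the argument principle.

The columns of $g$ never vanish and are proportional modulo $p$. So there is a unique $b$ modulo $p$, independent of $X$ and continuous in $u$, for which the rows of $g$ are admissible. This defines the data of $u$. Under (2), $a$ is constant and $b$ is multiplied by $e^{4i\lambda^2T}$. This is classical for Schwartz functions [19], and extends to $H^1$ by (10) and density.

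The determinant of two admissible rows is divisible by $p$. Hence, if two matrices $G$ and $g$ have admissible rows and $\det g/p$ has no zeros inside $\Gamma$, then $Gg^{-1}$ is analytic there.

For a fixed constant $C$, let $\mathcal G$ be the following set of matrix functions $g(\lambda)$. They are analytic and bounded by $C$ in $|\mu|<1/4$, they satisfy $|\det g|\ge1/C$ on $\Gamma$, and $\det g$ has $N$ zeros inside $\Gamma$. Write $|\cdot|_\Gamma$ for the $L^2(\Gamma)$ norm.

**Lemma 1.** *For $g\in\mathcal G$ there is a unique matrix $D$ of the form (9) such that $Dg^{-1}$ is analytic inside $\Gamma$. The number $\Xi(g)=2i(D_1)_{12}$ depends smoothly on $g$, and*

$$|\Xi(g)-\Xi(\tilde g)|\lesssim|g_{\rm off}-\tilde g_{\rm off}|_\Gamma+|g-\tilde g|_\Gamma\,|g_{\rm off}|_\Gamma. \tag{11}$$

*Proof.* At a zero $\lambda_j$ of $\det g$, let $\Pi$ be the orthogonal projector onto a null vector of $g(\lambda_j)$. Dividing $g$ on the right by $(\lambda-\lambda_j)\Pi+(\lambda-\bar\lambda_j)(I-\Pi)$ removes one zero and preserves analyticity. The product of $N$ such factors is a solution $D$.

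The difference of two solutions has the symmetry in (9) and degree less than $N$. Its determinant is a real polynomial of degree at most $2N-2$ that is divisible by $pp^*$, so it vanishes. On the real axis this determinant is $|e_1|^2+|e_2|^2$, so the difference is zero.

Analyticity is equivalent to $\oint_\Gamma\lambda^jDg^{-1}d\lambda=0$ for $0\le j<N$. This is a solvable real-linear system with trivial kernel. Its coefficients are the moments $\oint_\Gamma\lambda^jg^{-1}d\lambda$ with $0\le j<2N$. The least-squares formula expresses $\Xi$ as a smooth function of the moments, near the set of moments of $\mathcal G$. This set is compact by Montel's theorem, so a cutoff extends the function to a smooth one with compact support.

Since $\Xi(\sigma_3g\sigma_3)=-\Xi(g)$, the extension can be taken odd in the off-diagonal moments. Its derivative with respect to the diagonal moments is then bounded by a constant times the off-diagonal moments. This gives (11). ∎

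In particular, $\Xi(g)=S_{p,b}(X)$ whenever $g\in\mathcal G$ has admissible rows and $\det g/p$ has no zeros inside $\Gamma$. Also, $\Xi$ is unchanged when $g$ is multiplied on the left by an invertible analytic matrix.

**Lemma 2.** *On $\mathcal U$, the quantity $r(u)=(\|u\|^2-4\sum{\rm Im}\,\lambda_j)^{1/2}$ is real, conserved by (2), and Lipschitz in $L^2$. If $u$ has data $(p,b)$, then $\|u-S_{p,b}\|\lesssim r(u)$.*

*Proof.* We remove the solitons one at a time, as in [13]. Let $\Pi(X)$ be the orthogonal projector onto the eigenfunction at $\lambda_j$, and let $\eta={\rm Im}\,\lambda_j$. The inverse of $(\lambda-\bar\lambda_j)\Pi+(\lambda-\lambda_j)(I-\Pi)$ is a Darboux transformation from $u$ to $u+4\eta\Pi_{12}$. Equation (8) gives

$$|u+4\eta\Pi_{12}|^2-|u|^2=4\eta\,\partial_X\Pi_{11}.$$

The entry $\Pi_{11}$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. After $N$ steps we obtain a potential $v$ and a bounded matrix $\mathcal D$ of the form (9) such that

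$$\|v\|=r(u),\qquad g_u=\mathcal Dg_v/p^*,\qquad u-v=2i(\mathcal D_1)_{12}=\Xi(\mathcal D).$$

The matrix $g_v$ is invertible inside $\Gamma$. Transposing, we find

$$\overline{u-v}=\Xi(\mathcal D^{\mathsf T})=\Xi(g_u^{\mathsf T}).$$

By (10) and (11), $v$ is a Lipschitz function of $u$, and so is $r$. Conservation follows from that of $\|u\|$ and $p$.

Next, $S_{p,b}=\Xi(g_u)=\Xi(\mathcal Dg_v)$. On $\Gamma$, the off-diagonal part of $\mathcal D=p^*g_ug_v^{-1}$ is bounded in $L^2(dX)$. Apply (11) to the pair $\mathcal D$, $\mathcal Dg_v$, and apply (10) to the pair $v$, $0$. This gives $\|S_{p,b}-(u-v)\|\lesssim\|v\|$. ∎

We say that $u$ has *coordinates* $x=(p_1,\dots,p_N,b_0,\dots,b_{N-1})$ at time $T$ if its data are

$$p=\mu^N+\sum_{l=1}^Np_l\mu^{N-l},\qquad b=-\exp\Big(4i\lambda^2T+\sum_{l=0}^{N-1}b_l\mu^l\Big).$$

Coordinates are constant under (2). Let $S^x$ be the $N$-soliton with coordinates $x$, so that $S^0=S$. Put $\tau=4T$ and

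$$|x|_T=\sum|p_l|\tau^l+\sum|b_l|\tau^{-l},\qquad X_m=(N-1-2m)\log\tau+\log\frac{m!}{(N-1-m)!}\quad(0\le m<N).$$

**Lemma 3.** *There are $\nu>0$ and $T_0$ such that the following statements hold at every time $T\ge T_0$.*

*(i) In the ball $|x|_T\le3\nu$, coordinates are unique and $\|S^x-S^{\tilde x}\|\lesssim|x-\tilde x|_T$.*

*(ii) Let the segment from $u$ to $\tilde u$ lie in $\mathcal U$, and let $\tau\|u-\tilde u\|\le c$. If $u$ has coordinates with $|x|_T\le2\nu$, then $\tilde u$ has coordinates with $|\tilde x-x|_T\lesssim\tau\|u-\tilde u\|$.*

*(iii) Uniformly in $X$,*

$$S(X,T)=i^{N-1}e^{iT}\sum_{m=0}^{N-1}{\rm sech}(X-X_m)+O(\tau^{-1}\log\tau). \tag{12}$$

*(iv) If $p_N$ is real, the other entries of $x$ vanish, and $|x|_T\le\nu$, then $\|S^x-S\|\gtrsim|p_N|\tau^N$.*

Part (iii) is the known splitting law [3,4]. Parts (i), (ii) and (iv) are the estimates that fix the lifetime.

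*Proof.* **Padé coordinates.** Put $z=\tau\mu$ and $\hat p(z)=\tau^Np$. Let $\hat x$ have entries $\hat p_l=p_l\tau^l$ and $\hat b_l=b_l\tau^{-l}$. Then $B=y\varphi$, where

$$y=-e^{-X-iT},\qquad \varphi(z)=\exp\Big(-z+\sum\hat b_lz^l+\frac{iz^2+2iXz}{\tau}\Big).$$

For $0\le m\le N$ we seek a row $R_m=(E_m,A_m)$ of polynomials with

$$A_m=z^m+s_mz^{m-1}+\cdots,\qquad E_m=h_mz^{N-m-1}+\cdots,\qquad E_m\equiv\varphi A_m\pmod{\hat p}.$$

Here $s_0=0$ and $R_N=(0,\hat p)$.

At the base point $\hat p=z^N$, $\varphi=e^{-z}$, the ratios $E_m/A_m$ are the classical Padé approximants of $e^{-z}$ [20]. Their explicit form gives

$$h_m=(-1)^{N-1-m}\frac{m!}{(N-1-m)!}\ne0\qquad(0\le m<N).$$

The $A_m$ are orthogonal polynomials for the functional $\frac1{2\pi i}\oint(\cdot)\,\varphi\,\hat p^{-1}dz$. The linear system for $A_m$ therefore has Hankel determinant $h_0\cdots h_{m-1}\neq0$. So the $R_m$ are unique and depend holomorphically on $(\hat x,1/\tau,X/\tau)$ near zero.

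Set $R_{-1}=(\hat p,0)$ and $h_{-1}=1$. Comparing degrees and using uniqueness gives

$$R_{m+1}=(z+s_{m+1}-s_m)R_m-\frac{h_m}{h_{m-1}}R_{m-1}.$$

This recurrence recovers $\hat p=A_N$ from the $2N$ numbers $(h_m,s_{m+1})_{0\le m<N}$. Run backwards from $E_N=0$ and $E_{N-1}=h_{N-1}$, it also recovers $E_0=\varphi\bmod\hat p$. Hence, at $1/\tau=X/\tau=0$, the map from $\hat x$ to these numbers is a local biholomorphism.

Since $X_m/\tau\to0$, we conclude that for small $\nu$ and large $T_0$,

$$\hat x\mapsto\big((h_m,s_{m+1})|_{X=X_m}\big)_{0\le m<N}\quad\text{is uniformly bi-Lipschitz on }|x|_T\le3\nu. \tag{13}$$

In particular, coordinates in this ball are unique.

**Bounded admissible matrices.** Let $G_m$ have the admissible rows

$$\tau^{m-N}h_{m-1}^{-1}\,(E_{m-1},\,y^{-1}A_{m-1}),\qquad \tau^{-m}\,(yE_m,\,A_m),$$

evaluated at $z=\tau\mu$. With $t_m=yh_m\tau^{N-1-2m}$, this matrix is

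$$G_m=\begin{pmatrix}\mu^{N-m}+\cdots&t_{m-1}^{-1}(\mu^{m-1}+\cdots)\\ t_m(\mu^{N-m-1}+\cdots)&\mu^m+\tau^{-1}s_m\mu^{m-1}+\cdots\end{pmatrix}. \tag{14}$$

For $|X|\lesssim\log\tau$, the omitted lower-order coefficients are $O(1/\tau)$, and $|t_m|$ is comparable to $e^{X_m-X}$. The determinant is monic of degree $N$ and divisible by $p$, so it equals $p$.

We use $G_m$ on $X_m\le X\le X_{m-1}$. On the outer intervals $X\ge X_0$ and $X\le X_{N-1}$ we use

$$G_0=\begin{pmatrix}p&0\\B\bmod p&1\end{pmatrix},\qquad G_N=\begin{pmatrix}1&B^{-1}\bmod p\\0&p\end{pmatrix}.$$

These are defined for all $X$. Their off-diagonal entries are $O(|y|^{\pm1}\tau^{N-1}e^{4|X|/\tau})$, because $|\varphi^{\pm1}|\lesssim e^{4|X|/\tau}$ on $|z|=2$.

Thus at every $X$ we have a matrix $G\in\mathcal G$, holomorphic in $\hat x$, that satisfies

$$\Xi(G)=S^x(X,T),\qquad |G_{\rm off}|_\Gamma\lesssim\sum_me^{-|X-X_m|/2}.$$

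Cauchy's estimate in $\hat x$ on a slightly larger ball, together with (11), proves (i).

**Proof of (ii).** Suppose first that $\tilde u$ has coordinates with $|\tilde x|_T\le3\nu$. At $X=X_m$, let $G$ and $\tilde G$ be the matrices $G_{m+1}$ of $u$ and $\tilde u$. Then $g=HG$ and $\tilde g=\tilde H\tilde G$. The matrices $H$, $\tilde H$ and their inverses are analytic inside $\Gamma$ and bounded on it. By (10),

$$\tilde GG^{-1}-I=(\tilde H^{-1}H-I)+O(\|u-\tilde u\|)\quad\text{on }\Gamma.$$

By (14), the left side is analytic outside $\Gamma$ and vanishes at infinity. The bracket on the right is analytic inside $\Gamma$. Projecting onto negative powers of $\mu$ gives $|\tilde G-G|_\Gamma\lesssim\|u-\tilde u\|$.

Reading off the coefficients $t_m^{-1}$ and $\tau^{-1}s_{m+1}$ in (14), we obtain

$$|\tilde h_m-h_m|\lesssim\|u-\tilde u\|,\qquad|\tilde s_{m+1}-s_{m+1}|\lesssim\tau\|u-\tilde u\|.$$

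Now (13) gives the estimate. The map from $x$ to the data is a local diffeomorphism, and the estimate keeps $|\tilde x|_T$ strictly below $3\nu$. Continuity along the segment therefore removes the preliminary assumption.

**Proof of (iii) and (iv).** Put $l=N-1-m$. For $0\le X-X_m\le\log\tau+C$,

$$G_m=\begin{pmatrix}\mu&0\\t_m&1\end{pmatrix}{\rm diag}(\mu^l,\mu^m)+O(1/\tau).$$

To the left of $X_m$, the matrix $G_{m+1}$ has the same form, with first factor $\begin{pmatrix}1&1/t_m\\0&\mu\end{pmatrix}$.

In both cases, the matrix $D$ of the leading term is a product. Its left factor is the one-soliton matrix with $B=i^{\,l-m}t_m$, and its right factor is ${\rm diag}(\mu^l(\mu+i)^m,(\mu+i)^l\mu^m)$. The one-soliton potential is $-2\bar B/(1+|B|^2)$, so

$$S^x=-\frac{2(-i)^{l-m}\,\bar t_m}{1+|t_m|^2}+O(1/\tau). \tag{15}$$

For $x=0$ we have $t_m=-(-1)^le^{X_m-X-iT}(1+O(\tau^{-1}\log\tau))$. Outside these intervals, $G_{\rm off}$ and the sum in (12) are both $O(1/\tau)$. This proves (iii).

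For (iv), take $1\le X-X_0\le2$. There $S^x$ is a smooth function of $\hat p_N$, $1/\tau$, $X/\tau$, $X-X_0$ and $e^{iT}$. At $1/\tau=X/\tau=0$ it equals the leading term of (15), with

$$h_0=\frac1{2\pi i}\oint\frac{e^{-z}\,dz}{z^N+\hat p_N}=\frac{(-1)^{N-1}}{(N-1)!}+\frac{\hat p_N}{(2N-1)!}+O(\hat p_N^2).$$

On this interval $|t_0|$ stays away from $0$ and $1$. So the derivative of $|S^x|$ with respect to real $\hat p_N$ is bounded away from zero, if $\nu$ is small and $T_0$ is large. Integrating over the interval gives (iv). ∎

## IV. Transmission of positons in the modified electrical transmission line

The packet $\mathcal V[S]$ has $\ell^2$ norm of order $\epsilon^{1/2}$. We therefore measure the relative transmission error by

$$\mathcal E(t)=\epsilon^{-1/2}\,\|V(t)-\mathcal V[S](t)\|_{\ell^2}.$$

Put $\epsilon_N=\epsilon$ for $N\ge3$, and $\epsilon_2=\epsilon\log(1/\epsilon)$.

**Theorem.** *Assume (H1)–(H3). Let $S$ be the positon of order $N\ge2$ with any eigenvalue ${\rm Im}\,\lambda_1>0$. For small $\epsilon$ and $t\ge0$, the solutions of the circuit equation (1) have the following properties.*

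**(a) Transmission.** *Let $\epsilon_N\le\delta\le c$. Launch any envelope $f$ with $\|f-S(\cdot,0)\|\le\delta$ and $\|f-S(\cdot,0)\|_{H^3}\le1$. Then*

$$\mathcal E(t)\le C\delta(1+|T|)^N\qquad\text{for }|T|\le c\delta^{-1/N}.$$

**(b) Sharpness.** *If $C\epsilon_N\le\delta\le c$, there is an envelope with $\|f-S(\cdot,0)\|_{H^3}\le\delta$ for which*

$$\mathcal E(t)\ge c\,\delta|T|^N\qquad\text{for }C\le|T|\le c\delta^{-1/N}.$$

**(c) Predistortion.** *If $C\le T_*\le c\epsilon^{-1/2}$, there is an envelope with $\|f-S(\cdot,0)\|_{H^3}\le C\epsilon T_*$ for which*

$$\mathcal E(t)\le C\epsilon T_*(1+|T|)\qquad\text{for }|T|\le T_*.$$

*In each case, $\epsilon^{-1}\sup_n|V_n-\mathcal V[S]_n|\le C(\mathcal E+\epsilon)^{5/6}$.*

*Proof.* Let $u$ be given by the Proposition. The difference $u-S$ is bounded in $H^3$, and $k$ and $-k$ are distinct modulo $2\pi$. Poisson summation therefore gives

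$$\mathcal E=\sqrt2\,\rho\,\|u-S\|+O(\epsilon).$$

The pointwise bound follows by interpolation between $L^2$ and $H^3$. It remains to estimate $\|u-S\|$ from (4).

By symmetry we take $\lambda_1=i/2$. The map $u(X,T)\mapsto\bar u(X,-T)$ then fixes $S$, so we may also take $T\ge0$.

On intervals of bounded length, Gronwall's inequality compares $u$ in $L^2$ with any $H^1$-bounded solution of (2). The error is at most a constant times $\epsilon$ plus the initial distance. It is therefore enough to consider the times $T_j=T_0+j$. Write $u_j=u(\cdot,T_j)$.

**One time step.** Suppose that $\|f-S^{x^0}(\cdot,0)\|\le\delta'$, where $\delta'$ and $x^0$ are small and the $b_l$ entries of $x^0$ vanish. By Lemma 3(ii) at time $T_0$, the function $u(\cdot,T_0)$ has coordinates $x_0=x^0+O(\delta'+\epsilon)$.

Evolving $u_j$ under (2) for unit time preserves $a$, $r$ and the coordinates. The result lies within $O(\epsilon)$ of $u_{j+1}$. Hence, for $T_j\le c\epsilon^{-1/2}$, the $u_j$ and the connecting segments lie in $\mathcal U$, and $p$ changes by $O(\epsilon)$ in each step. Lemma 2 gives

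$$r(u_j)\lesssim\delta'+\epsilon T_j. \tag{16}$$

If $|x_j|_{T_j}\le\nu$, then $|x_j|_{T_{j+1}}\le2\nu$, provided $T_0$ is large. Lemma 3(ii) now gives the finer bounds

$$|p_l^{(j+1)}-p_l^{(j)}|\lesssim\epsilon T_j^{1-l},\qquad|b_l^{(j+1)}-b_l^{(j)}|\lesssim\epsilon T_j^{1+l}. \tag{17}$$

**Parts (a) and (b).** Summing (17) gives

$$|x_j-x^0|_{T_j}\lesssim(\delta'+\epsilon)T_j^N+\epsilon T_j^2\log T_j\lesssim(\delta'+\epsilon_N)T_j^N.$$

By induction, this holds as long as $|x^0|_{T_j}$ and the right side are sufficiently small. Lemma 2, Lemma 3(i) and (16) then give

$$\|u_j-S^{x^0}(\cdot,T_j)\|\lesssim(\delta'+\epsilon_N)T_j^N. \tag{18}$$

Taking $x^0=0$ and $\delta'=\delta$ proves (a).

For (b), let $x^0$ have the single nonzero entry $p_N=c_2\delta$, with $c_2>0$ small and fixed. Launch $f=S^{x^0}(\cdot,0)$, so that $\delta'=0$. Lemma 3(iv) and (18) give

$$\|u_j-S(\cdot,T_j)\|\ge(c\,c_2\delta-C\epsilon_N)T_j^N.$$

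This proves (b) when $\delta/\epsilon_N$ is large enough.

**Part (c).** We choose the input so that the eigenvalues coalesce at the final time. Let $T_J$ be the first grid time with $T_J\ge T_*$.

For $\zeta\in\mathbb C^N$, take $x^0=(\zeta,0)$ and launch exactly the packet (3) with $f=S^{x^0}(\cdot,0)$. Denote by $p^{(j)}(\zeta)\in\mathbb C^N$ the coefficient vector of the polynomial of $u_j$.

Let $\phi$ be a continuous function with values in $[0,1]$, equal to $1$ on $[0,\nu/2]$ and to $0$ on $[\nu,\infty)$. Put

$$\phi_j(\zeta)=\prod_{i\le j}\phi(|x_i|_{T_i}),$$

where a factor is zero if $u_i$ has no coordinates in the ball of Lemma 3. These functions are continuous in $\zeta$, and so is

$$\mathcal F(\zeta)=\zeta-p^{(0)}-\sum_{j<J}\phi_j\,\big(p^{(j+1)}-p^{(j)}\big).$$

For all small $\zeta$ we have $|\mathcal F(\zeta)|\le C\epsilon T_*$. Brouwer's theorem gives a fixed point with $|\zeta|\le C\epsilon T_*$.

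At this point we show by induction that $\phi_j=1$ for all $j\le J$. Suppose that $\phi_i=1$ for $i<j$. Then $x_j$ exists, and the fixed-point equation gives

$$p^{(j)}=-\sum_{j\le i<J}\phi_i\,\big(p^{(i+1)}-p^{(i)}\big).$$

Every nonzero term satisfies (17). Since $T_j^lT_i^{1-l}\le T_j$ for $i\ge j$, we obtain $|p_l^{(j)}|T_j^l\lesssim\epsilon T_jT_*$. Summing (17) forwards gives $|b_l^{(j)}|T_j^{-l}\lesssim\epsilon T_j^2$.

Thus $|x_j|_{T_j}\lesssim\epsilon T_jT_*$. This is at most $\nu/2$ when $T_*\le c\epsilon^{-1/2}$, which completes the induction. Lemma 2, Lemma 3(i) and (16) now give $\|u_j-S(\cdot,T_j)\|\lesssim\epsilon T_jT_*$. ∎

**Lifetime.** Fix a small tolerance for $\mathcal E$. By (a) and (b), the time guaranteed for all inputs of accuracy $\delta$ is bounded above and below by constant multiples of

$$t_{\rm life}=\epsilon^{-2}\delta^{-1/N}.$$

At the accuracy $\delta=C\epsilon_N$, this is of order $\epsilon^{-5/2}|\log\epsilon|^{-1/2}$ for $N=2$, of order $\epsilon^{-7/3}$ for $N=3$, and of order $\epsilon^{-2-1/N}$ for all $N\geq3$. Higher-order positons are thus more fragile. By (c), a predistortion of size $O(\epsilon^{1/2})$ gives a lifetime at least of order $\epsilon^{-5/2}$ for every $N$.

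**Shape.** Take ${\rm Im}\,\lambda_1=1/2$, as in [6]. At $t=0$ the voltage envelope has central height $2\epsilon\rho N$, to leading order. For $1\ll|T|\ll\delta^{-1/N}$, the theorem and (12) show that it consists of $N$ pulses of height $2\epsilon\rho$. Neighbouring pulses are $2\epsilon^{-1}(\log|T|+O(1))$ cells apart. The unchanged shape reported in [6] therefore describes the initial stage $|T|\ll1$. Later, the height falls by a factor $N$ and the pulse train widens logarithmically.

## V. Conclusion

We have proved that the modified Noguchi line transmits positons of every order, under conditions that include the element values of [6] for all carriers $\pi/2<k<\pi$. The worst-case lifetime for an input error $\delta$ is of order $\epsilon^{-2}\delta^{-1/N}$, and the splitting of the multiple eigenvalue attains this bound. Predistortion compensates for the splitting and yields the exponent $5/2$ for every order.

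The results are analytical and concern an infinite lossless line with smooth input envelopes. The constants depend on $N$ and are not computed. The bound in (b) is a worst-case statement, and it does not say that the undistorted input fails at that time. We do not know whether the logarithm for $N=2$ can be removed, or whether the exponent $5/2$ in (c) is optimal.
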